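\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\Go}{\Gamma_{\mathrm{ord}}}
\newcommand{\Gc}{\Gamma_{\mathrm{card}}}

\title{Proportional Representation in Metric Spaces:\\
Factor 3 from Rankings, Factor 2 from Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalayci, Kempe, and Kher call a committee $(\alpha,\gamma)$-proportionally
representative if, for every~$t$, every coalition of at least $\alpha t$
quotas is served by the committee within a factor~$\gamma$ of the best $t$
candidates it could pick itself. For rules that see only rankings, their
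bounds place the optimal~$\gamma$ for large~$\alpha$ between $1$ and $7.71$.
We close this gap: the optimal factor is exactly~$3$ for every
$\alpha\ge 21$. Beyond a larger constant threshold, it is attained in
polynomial time. If the distances are known, then the optimal factor is at
least~$2$ for every~$\alpha$ and converges to~$2$. Our polynomial-time
ordinal rule comes from a zero-sum game against a single challenger, who is
countered by electing candidates with maximum reach count.
\end{abstract}

\section{Introduction}
A committee should give every large group of voters a share of seats close
to that group. When voters and candidates lie in a metric space, closeness
has a numerical meaning, and one can ask how well this goal can be met.
In elections there is a second difficulty: a rule usually sees only the
voters' rankings and must do well for every metric that explains them.

Kalayci, Kempe, and Kher~\cite{KKK} made the question precise. A coalition
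entitled to $t$~seats compares the total distance from its members to their
$t$ closest winners with the total distance to the best $t$ candidates it
could choose. Without a relaxation, the ratio cannot be bounded by a
constant. They therefore multiply the required coalition size by a
\emph{resource augmentation} factor~$\alpha$ and ask for a small
ratio~$\gamma$. Their bounds have the right order of magnitude as $\alpha$
approaches~$1$. For large~$\alpha$, however, they leave the constant
undetermined, and they do not decide whether $\gamma$ can approach~$1$.
These are the questions we answer.

\paragraph{Related work.}
It is shown in~\cite{KKK} that the Expanding Approvals Rule~\cite{AL}
achieves $\gamma=1+\frac{7+\sqrt{41}}{2}\cdot\frac{\alpha}{\alpha-1}$ from
rankings, and that known distances allow
$\gamma=1+(2+\sqrt2)\frac{\alpha}{\alpha-1}$. The lower bounds given there
are $1+\frac1{2\alpha}$ in general and $\Omega(\frac1{\alpha-1})$ near
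$\alpha=1$. The case $t=1$ is the approximate core of Li et al.~\cite{Li}.
With one seat and $\alpha=1$, the notion becomes metric distortion, whose
optimal deterministic value is~$3$~\cite{ABEPS,GHS}.

In proportionally fair clustering~\cite{CFLM}, every member of a deviating
coalition has to gain. Kellerhals and Peters~\cite{KP24,KP25} related this
notion to multiwinner axioms and showed that its optimal ordinal factor is
$2+\sqrt5$. Cookson, Deltl, and Oh~\cite{CDO} used Scarf's theorem to obtain
the optimal factor~$2$ when distances are known and every voter is a
candidate. Neither of these two optimal bounds concerns coalitions that
claim several seats.

Cheng et al.~\cite{CJMW} obtained stable lotteries over committees from the
minimax theorem. Jiang, Munagala, and Wang~\cite{JMW} rounded such lotteries
by satisfying a constant fraction of the voters and recursing on the rest.
We adopt their quantile rounding and their recursion. What we add is a bound
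on the number of voters per winner, which is needed for $t>1$.

Our algorithm loosely resembles a strategy that Boehmer et al.~\cite{BFHLNR} devised
for Voronoi games on temporal graphs. They pass to a zero-sum version of the
game, show that a position with maximum reach count cannot be beaten there,
and convert this into a solution of the original game. In our zero-sum game,
we let the opponent's mixed strategy determine how far a voter
reaches.

\paragraph{Our contributions.}
Table~\ref{tab} lists the results. The main one is that the optimal ordinal
factor equals~$3$ for all $\alpha\ge21$. With known distances, the optimal
factor tends to~$2$, and it never falls below~$2$, even on tree metrics.
Hence no amount of augmentation yields a ratio near~$1$. A short argument
also improves both upper bounds of~\cite{KKK} for every $\alpha>1$. We do not
determine the exact ordinal factor for $\alpha<21$, nor the exact cardinal
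factor for any fixed~$\alpha$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Our bounds on $\gamma$. All upper bounds are achieved in polynomial
time, except that we show this for the factor~$3$ only when
$\alpha\ge7776$.}\label{tab}
\begin{tabular}{llll}
\toprule
& Lower bound & Upper bound, $\alpha>1$ & Upper bound, large $\alpha$\\
\midrule
Rankings & $3$ (Thm.~\ref{thm:olow})
 & $1+\frac{4\alpha}{\alpha-1}$ (Thm.~\ref{thm:oall})
 & $3$ for $\alpha\ge21$ (Thm.~\ref{thm:main})\\
Distances & $2$ (Thm.~\ref{thm:clow})
 & $1+\frac{2\alpha}{\alpha-1}$ (Thm.~\ref{thm:call})
 & $2+O(\sqrt{\log\alpha/\alpha})$ (Thm.~\ref{thm:card})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} fixes the model. Section~\ref{sec:ord} treats rankings
and Section~\ref{sec:card} treats known distances. Each of the two begins
with the lower bound, continues with the bound for arbitrary~$\alpha$, and
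ends with the optimal rule for large~$\alpha$.

\section{Preliminaries}\label{sec:pre}

\subsection{Metric elections}
An election has a set $V$ of $n$ voters, a set $C$ of $m$ candidates, and a
committee size $k<m$. The \emph{quota} is $p:=\lceil n/k\rceil$. A
pseudometric~$d$ is defined on $V\cup C$, and we write
$d(S,c):=\sum_{v\in S}d(v,c)$ for $S\subseteq V$. Each voter~$v$ has a strict
ranking~$\succ_v$ of~$C$ such that $c\succ_v c'$ implies $d(v,c)\le d(v,c')$.

A rule returns a committee $R\subseteq C$ of $k$ \emph{winners}. An
\emph{ordinal} rule sees only the rankings, whereas a \emph{cardinal} rule
sees~$d$. If one of our procedures elects fewer than $k$ candidates, then we
fill the remaining seats arbitrarily.

\subsection{Proportional representation}
Given $R$ and $t\le k$, let $\delta_t(v)$ be the distance from $v$ to her
$t$-th closest winner. Put
\[
\cost_t(S):=\sum_{v\in S}\bigl(\delta_1(v)+\dots+\delta_t(v)\bigr),
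\qquad
\opt_t(S):=\min_{Y\subseteq C,\ |Y|=t}\ \sum_{y\in Y}d(S,y).
\]

\begin{definition}[\cite{KKK}]
For $\alpha,\gamma\ge1$, a committee is \emph{$(\alpha,\gamma)$-proportionally
representative} if $\cost_t(S)\le\gamma\opt_t(S)$ for all integers $t\ge1$
and all $S\subseteq V$ with $|S|\ge t\alpha p$.
\end{definition}

The size condition forces $t\le k$. Let $\Go(\alpha)$ be the infimum of all
$\gamma$ for which some ordinal rule returns such a committee in every
election and for every consistent~$d$. Define $\Gc(\alpha)$ likewise for
cardinal rules. Two simple facts will be used repeatedly.

\begin{observation}\label{obs:single}
Let $\gamma\ge1$. If $\sum_{v\in S}\delta_t(v)\le\gamma\,d(S,y)$ for all
$y\in C\setminus R$, then $\cost_t(S)\le\gamma\opt_t(S)$.
\end{observation}
\begin{proof}
Let $|Y|=t$. Every voter can use $Y\cap R$ together with $|Y\setminus R|$
further winners among her $t$ closest ones. Thus $\cost_t(S)$ is at most
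$\sum_{y\in Y\cap R}d(S,y)+|Y\setminus R|\sum_{v\in S}\delta_t(v)
\le\gamma\sum_{y\in Y}d(S,y)$.
\end{proof}

\begin{observation}\label{obs:markov}
If $j<|S|$ and $\rho$ is the $j$-th smallest of the distances $d(v,y)$ with
$v\in S$, then $\rho\le d(S,y)/(|S|-j)$.
\end{observation}
\begin{proof}
At least $|S|-j$ of these distances are at least $\rho$.
\end{proof}

\section{Representation from rankings}\label{sec:ord}

\subsection{Lower bound}\label{sec:olow}
Both of our lower bounds use a hierarchy of coalitions with so many levels
that no committee can serve them all.

Fix $\alpha\ge1$ and an integer $b>4\alpha$. Take the complete $b$-ary tree of
height~$b$. Its leaves are the voters, and $k:=n=b^b$, so $p=1$. Every inner
node hosts $k$ candidates. For a node $u$ of height $h\ge1$, let $S_u$ be the
set of the $b^h$ leaves below it and let $t_u:=\lfloor b^h/\alpha\rfloor$.
Then $|S_u|\ge t_u\alpha p$ and $t_u\ge b^h/(2\alpha)$. A candidate is
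\emph{$u$-local} for $v\in S_u$ if it is hosted at~$u$, or in the subtree of
the child of~$u$ that contains~$v$.

\begin{lemma}\label{lem:tree}
For every committee there is an inner node~$u$ such that the voters in $S_u$
have on average at most $4\alpha t_u/b$ winners that are $u$-local for them.
\end{lemma}
\begin{proof}
Choose a leaf $v$ and $h\in\{1,\dots,b\}$ independently and uniformly, and
let $u$ be the ancestor of $v$ of height~$h$. Consider a winner hosted at
height~$j$. Given~$h$, it is $u$-local for~$v$ with probability $0$ if $h<j$,
with probability $b^h/n$ if $h=j$, and with probability $b^{h-1}/n$ if $h>j$.
Since $k=n$, the number $X$ of $u$-local winners satisfies
\[
\mathbb E\bigl[X/b^h\bigr]\le k\cdot\frac1b\Bigl(\frac1n+\frac{b-1}{bn}\Bigr)
\le\frac2b .
\]
So for some $u$, the average of $X$ over $S_u$ is at most
$2b^h/b\le4\alpha t_u/b$.
\end{proof}

\begin{theorem}\label{thm:olow}
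For every $\alpha\ge1$, we have $\Go(\alpha)\ge3$.
\end{theorem}
\begin{proof}
Each voter ranks the candidates at her ancestors first, lower nodes before
higher ones, and then all other candidates. Given the committee chosen by the
rule, take $u$ from Lemma~\ref{lem:tree}. Set $d(v,c):=1$ if $v\in S_u$ and
$c$ is hosted on the path from $v$ to~$u$. Set $d(v,c):=3$ for all other
voter--candidate pairs. These values are consistent with the rankings. They
extend to a metric via shortest paths, because an indirect path from a voter
to a candidate has at least three edges.

The candidates at $u$ show that $\opt_{t_u}(S_u)\le t_u|S_u|$. A winner that is
not $u$-local for $v\in S_u$ has distance~$3$ from~$v$. Hence
$\cost_{t_u}(S_u)\ge3(1-4\alpha/b)\,t_u|S_u|$. Let $b\to\infty$.
\end{proof}

\subsection{Arbitrary augmentation}\label{sec:oall}
Assign a number $\key(v,c)$ to each voter--candidate pair. The \emph{sweep}
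processes the pairs by nondecreasing key, and $v$ \emph{supports} $c$ once
$(v,c)$ has been processed. Whenever an unelected candidate has $p$ uncovered
supporters, it is elected and these $p$ voters become covered. At most
$n/p\le k$ candidates are elected. If $\key(v,c)$ is the position of $c$
in~$\succ_v$, then this is the Expanding Approvals Rule as stated
in~\cite{KKK}.

\begin{lemma}\label{lem:sweep}
Let $y\notin R$, let $T$ be a set of $tp$ voters, and let
$K:=\max_{v\in T}\key(v,y)$. Then there are $t$ winners~$w$ each of which has
$\key(v,w)\le K$ for some $v\in T$.
\end{lemma}
\begin{proof}
After all pairs with key at most $K$ are processed, all of $T$ supports~$y$.
So more than $(t-1)p$ voters of $T$ are covered by then, and each winner
covers only $p$ voters.
\end{proof}

The next proof uses the comparison of ranks from~\cite{KP25}.

\begin{theorem}\label{thm:oall}
For every $\alpha>1$, the Expanding Approvals Rule returns an
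$(\alpha,1+\frac{4\alpha}{\alpha-1})$-proportionally representative committee.
\end{theorem}
\begin{proof}
Let $|S|\ge t\alpha p$ and $y\notin R$. Let $T$ consist of the $tp$ voters of
$S$ closest to~$y$, and let $\rho:=\max_{v\in T}d(v,y)$. With $K$ as in
Lemma~\ref{lem:sweep}, some voter of $T$ ranks $y$ in position~$K$. Her top
$K$ candidates are within $2\rho$ of~$y$, hence within $3\rho$ of every
$v\in T$. Therefore the top $K$ candidates of every $v\in T$ are within
$3\rho$ of~$v$, and the lemma gives $t$ winners within $4\rho$ of~$y$. Thus
$\delta_t(v)\le d(v,y)+4\rho$ for all~$v$. By Observation~\ref{obs:markov},
$|S|\rho\le\frac{\alpha}{\alpha-1}d(S,y)$. Now apply
Observation~\ref{obs:single}.
\end{proof}

\subsection{Large augmentation}
We now match the lower bound exactly.

\begin{theorem}\label{thm:main}
There is an ordinal rule that always returns a $(21,3)$-proportionally
representative committee. Hence $\Go(\alpha)=3$ for all $\alpha\ge21$.
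Moreover, a $(7776,3)$-proportionally representative committee can be computed
from the rankings in deterministic polynomial time.
\end{theorem}

The proof has three parts. Part~I isolates a purely ordinal condition that
implies the factor~$3$. Part~II shows that this condition can always be met.
Part~III meets it efficiently by way of a zero-sum game.

Given a partial map $\sigma$ from voters to winners, we say that $v$
\emph{envies} a non-winner~$y$ if $\sigma(v)$ is undefined or
$y\succ_v\sigma(v)$.

\begin{definition}
Let $g$ be a positive integer. A committee $R$ is \emph{$g$-balanced} if there
is a partial map $\sigma\colon V\to R$ such that every winner receives at most
$g$ voters and every $y\in C\setminus R$ is envied by fewer than $g$ voters.
\end{definition}

\paragraph{Part I: From balanced committees to factor 3.}

\begin{lemma}\label{lem:three}
If $R$ is $g$-balanced and $|S|\ge3tg$, then $\cost_t(S)\le3\opt_t(S)$.
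\end{lemma}
\begin{proof}
Write $N:=|S|$. Let $y$ minimize $d(S,y)$ among the non-winners, and put
$c:=d(S,y)$. The set $Z:=\{z\in C\mid d(S,z)<c\}$ is contained in~$R$. Let
$a:=|Z|$ and $c_Z:=\sum_{z\in Z}d(S,z)$. If $a\ge t$, then $R$ contains an
optimal set of $t$ candidates and we are done. So assume $a<t$, which gives
\begin{equation}\label{eq:opt}
\opt_t(S)\ge c_Z+(t-a)c .
\end{equation}
Let $z_0$ minimize $d(S,z_0)$ over all candidates, taking $z_0=y$ if $a=0$.
Put $c_0:=d(S,z_0)$ and $F:=c+c_0\le2c$.

For $v\in S$, define $f(v):=d(v,y)+d(v,z_0)$. These values sum to~$F$. If $v$
does not envy~$y$, then $d(v,\sigma(v))\le d(v,y)$ and so
$d(\sigma(v),z_0)\le f(v)$. Sort $S$ by nondecreasing~$f$, and let $\varphi_i$
be the value at position~$ig$. More than $(i-1)g$ of the first $ig$ voters do
not envy~$y$, and they are mapped to at least $i$ different winners. We can
thus pick distinct winners $w_1,\dots,w_t$ with
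\[
d(w_i,z_0)\le\varphi_i\qquad(1\le i\le t).
\]
For $0\le j<t$, we claim that
\begin{equation}\label{eq:avg}
\frac{\varphi_{j+1}+\dots+\varphi_t}{t-j}\le\frac{F}{N-(j+1)g}.
\end{equation}
Indeed, for $j<i\le t$, the $g$ values following position $ig$ are at
least~$\varphi_i$, and all values after position $(t+1)g$ are at
least~$\varphi_t$. So the last $N-(j+1)g$ values have an average that is at
least the left-hand side, and their sum is at most~$F$.

\smallskip\noindent\emph{Case 1: $a\ge1$.}
Let every voter use $Z$ and $t-a$ of the $w_i$ outside~$Z$. We have
$d(S,w_i)\le c_0+N\varphi_i$. Moreover, $N\ge3tg$ and $a+1\le t$ give
$N/(N-(a+1)g)\le1+\frac{a+1}{2t}$. By \eqref{eq:avg} with $j=a$,
\[
\cost_t(S)\le c_Z+(t-a)(c_0+F)+\frac{(t-a)(a+1)}{2t}\,F .
\]
Put $h:=\min\{a,t-a\}$. The last term is at most
$\min\{t-a,a+1\}\,c\le2hc$. Also,
\[
hc=hc_0+h(c-c_0)\le c_Z+(t-a)(c-c_0).
\]
Together,
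$\cost_t(S)\le3c_Z+(t-a)(2c_0+c+2c-2c_0)=3c_Z+3(t-a)c$, and \eqref{eq:opt}
finishes the case.

\smallskip\noindent\emph{Case 2: $a=0$.}
Now $z_0=y$ and $F=2c$. A voter $v$ who envies~$y$ uses $w_1,\dots,w_t$ and
pays at most $t\,d(v,y)+\sum_{i\ge1}\varphi_i$. Any other voter uses
$\sigma(v)$ and $t-1$ of the $w_i$ different from $\sigma(v)$. She pays at most
$t\,d(v,y)+\sum_{i\ge2}\varphi_i$. Hence
\[
\cost_t(S)\le tc+g\varphi_1+N\sum_{i=2}^t\varphi_i .
\]
By \eqref{eq:avg} with $j=0$, we have $g\varphi_1\le F/(3t-1)\le F/(3t-2)$.
By \eqref{eq:avg} with $j=1$, the last term is at most
$(t-1)F\bigl(1+\frac2{3t-2}\bigr)$; this is trivial for $t=1$. Therefore
\[
\cost_t(S)\le tc+(t-1)F+\frac{2t-1}{3t-2}\,F\le tc+tF=3tc\le3\opt_t(S).
\qedhere
\]
\end{proof}

\paragraph{Part II: Existence of balanced committees.}
We build the committee in steps with geometrically shrinking quotas, as
in~\cite{JMW}.

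\begin{definition}
Let $\kappa,\beta\ge1$ and $0<\theta<1$. Let $U\subseteq V$ be nonempty, let
$A\subseteq C$, and let $q>0$ be a real number with $|A|>\kappa|U|/q$. A
\emph{$(\kappa,\beta,\theta)$-step} for $(U,A,q)$ consists of a set
$W\subseteq A$, a set $U'\subseteq U$ of \emph{postponed} voters, and a
partial map $\sigma\colon U\setminus U'\to W$ such that
\begin{enumerate}
\item[(S1)] every member of $W$ receives at most $\lceil q\rceil$ voters,
\item[(S2)] every $y\in A\setminus W$ is envied by fewer than $\beta q$ voters
of $U\setminus U'$, and
\item[(S3)] $|W|+\kappa|U'|/(\theta q)\le\kappa|U|/q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rec}
Suppose that a $(\kappa,\beta,\theta)$-step exists for every such $(U,A,q)$
and that $g:=\kappa\beta p/(1-\theta)$ is an integer. Then $O(\log n)$ steps
produce a $g$-balanced committee.
\end{lemma}
\begin{proof}
Start with $R=\emptyset$ and $(U,A,q)=(V,C,\kappa p)$. While $U\ne\emptyset$,
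take a step, add $W$ to~$R$, and continue with $(U',A\setminus W,\theta q)$.
By (S3), the inequality $|R|+\kappa|U|/q\le n/p\le k$ is preserved. It
implies $|A|=m-|R|>\kappa|U|/q$, so the next step is available, and it implies
$|R|\le k$ at the end. Condition (S3) also gives $|U'|\le\theta|U|$, which
bounds the number of steps.

Combine the maps of all steps. A winner receives voters in only one step, so
it receives at most $\lceil\kappa p\rceil\le g$ of them. A non-winner belongs
to $A\setminus W$ in every step. By (S2), it is envied by fewer than
$\sum_{j\ge0}\beta\theta^j\kappa p=g$ voters.
\end{proof}

We use the following consequence of Scarf's lemma.

\begin{theorem}[Aharoni and Fleiner~\cite{AF}]\label{thm:scarf}
Consider a finite hypergraph in which each vertex~$z$ has a linear order
$\ge_z$ on its incident edges. There are edge weights $x_e\ge0$ such that
$\sum_{e\ni z}x_e\le1$ for every vertex~$z$, and every edge~$e$ contains a
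vertex~$z$ with $\sum_{e'\ni z,\ e'\ge_z e}x_{e'}=1$.
\end{theorem}

\begin{lemma}\label{lem:exist}
A $(\frac73,1,\frac23)$-step always exists.
\end{lemma}
\begin{proof}
Let $s:=\lceil q\rceil$. Form a hypergraph on the disjoint union of $U$
and~$A$ whose edges consist of $s$ voters and one candidate. A voter orders her
edges by her ranking of their candidates, breaking ties arbitrarily.
Candidates order their edges arbitrarily. Take $x$ from
Theorem~\ref{thm:scarf}, and call a vertex \emph{full} if its edges have total
weight~$1$.

Independently, each candidate picks at most one of its edges, picking $e$ with
probability~$x_e$. Let $W$ be the set of candidates that pick an edge. It
contains all full candidates. A full voter who lies in a picked edge is mapped
to the candidate of one such edge. The other full voters are postponed. Voters
who are not full are neither mapped nor postponed. Then (S1) holds.

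For (S2), suppose that $s$ voters of $U\setminus U'$ envy some
$y\in A\setminus W$. Together with $y$ they form an edge~$e$. Let $z\in e$ be
the vertex given by Theorem~\ref{thm:scarf}. It is full, so it is a voter, and
it is mapped through an edge $e'$ with $x_{e'}>0$. Since $z$ envies~$y$, we
have $e>_z e'$. So the edges that $z$ ranks at least as high as $e$ have
weight at most $1-x_{e'}<1$, a contradiction. Hence at most $s-1<q$ of these
voters envy~$y$.

Finally, $\mathbb E|W|=\sum_e x_e\le|U|/q$. For a full voter, let $x(c)$ be the
weight of the edges containing both her and~$c$. She is postponed with
probability $\prod_c(1-x(c))\le\exp(-1)$. The left-hand side of (S3) thus has
expectation at most $\bigl(1+\frac72\exp(-1)\bigr)|U|/q\le\frac73|U|/q$. Some
outcome therefore satisfies (S3).
\end{proof}

\paragraph{Part III: A zero-sum game and the algorithm.}
We now construct steps in polynomial time, with parameters
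$(\kappa,\beta,\theta)=(27,24,\frac34)$. Write $u:=|U|$ and
$s:=\lceil q\rceil$. Two cases are immediate, and nobody is postponed in
either. If $q\le1$, then the voters take turns, each electing and being mapped
to her favorite unelected candidate of~$A$. If $u<24q$, then we take
$W=\emptyset$. From now on, assume $q>1$ and $u\ge24q$. In particular,
$s<2q\le u/12$.

A \emph{plan} elects some candidates of $A$ and assigns to each of them
exactly $s$ voters of~$U$, using disjoint groups that together contain at least
$3u/4$ voters. A plan thus elects at most $u/q$ candidates. In the zero-sum
game, we choose a plan~$\pi$ and a challenger chooses $y\in A$. The
challenger's payoff $e_\pi(y)$ is $0$ if $\pi$ elects~$y$. Otherwise, it is the
number of assigned voters who prefer $y$ to their own winner.

\begin{lemma}\label{lem:reach}
For every probability distribution $D$ on~$A$, one can find in polynomial time
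a plan~$\pi$ with $\sum_{y\in A}D(y)\,e_\pi(y)\le2q$.
\end{lemma}
\begin{proof}
Repeat the following while the number $r$ of unassigned voters exceeds $u/4$.
Let $B$ be the set of unelected candidates of~$A$. It is nonempty because
$|A|>u/q$. An unassigned voter \emph{reaches} $c\in B$ if the candidates of $B$
that she prefers to $c$ have $D$-mass less than~$q/r$. Let $\omega(c)$ be the
number of unassigned voters who reach~$c$. Elect a candidate with maximum
$\omega(c)$ and assign to it $s$ voters who reach it.

This is always possible. If $D(B)<q/r$, then all $r>s$ voters reach all
of~$B$. Otherwise, each of them reaches a set of mass at least~$q/r$. Then
$\sum_{c\in B}D(c)\,\omega(c)\ge q$, so the maximum of $\omega$ is at least~$q$
and, being an integer, at least~$s$.

A candidate that is never elected lies in $B$ throughout. So a voter assigned
when $r$ voters remain contributes less than $q/r$ to the expected payoff. The
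successive values of $r$ are $u,u-s,u-2s,\dots$, and all exceed $u/4$.
Bounding the last term separately and the others by an integral, the expected
payoff is at most
\[
q\sum_r\frac sr\le q\Bigl(\frac{4s}{u}+\ln4\Bigr)
\le q\Bigl(\frac13+\ln4\Bigr)\le2q.\qedhere
\]
\end{proof}

Multiplicative weights~\cite{FS} turn these responses into a mixed strategy.

\begin{lemma}\label{lem:mw}
One can find in polynomial time plans $\pi_1,\dots,\pi_L$ such that
$\frac1L\sum_i e_{\pi_i}(y)\le3q$ for all $y\in A$.
\end{lemma}
\begin{proof}
Let $L:=\lceil10u\log_2m\rceil$ and give each $y\in A$ weight~$1$. In
iteration~$i$, apply Lemma~\ref{lem:reach} to the normalized weights to
get~$\pi_i$, and multiply the weight of each $y$ by $1+e_{\pi_i}(y)/u$. The
total weight grows by a factor of at most $1+2q/u$ per iteration. Since
$2^x\le1+x$ on $[0,1]$, every $y$ satisfies
$2^{\sum_i e_{\pi_i}(y)/u}\le m(1+2q/u)^L$. Taking logarithms,
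\[
\frac1L\sum_i e_{\pi_i}(y)\le\frac{u\log_2m}{L}+\frac{2q}{\ln2}
\le0.1+2.89q\le3q.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poly}
A $(27,24,\frac34)$-step can be computed in polynomial time.
\end{lemma}
\begin{proof}
Take the plans from Lemma~\ref{lem:mw}. Let $H$ be the set of candidates
elected in at least $L/8$ of them, so $|H|\le8u/q$. A voter \emph{insists} on
$y\in A\setminus H$ if, in more than $L/4$ plans, she is assigned and prefers
$y$ to her winner. She then counts towards $e_{\pi_i}(y)$ for more than $L/8$
indices~$i$. Hence fewer than $24q$ voters insist on any given~$y$.

A plan \emph{settles} a voter if she is assigned in it and insists on every
$y\in A\setminus H$ that she prefers to her winner. Suppose that she is
assigned but not settled. Then her favorite among the candidates of
$A\setminus H$ on which she does not insist is better than her winner. By
definition, this happens in at most $L/4$ plans. So some plan settles at least
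$3u/4-u/4=u/2$ voters.

Let $W$ consist of $H$ and the winners of this plan. Map the settled voters as
the plan does, and postpone all others. Clearly (S1) holds. A settled voter who
envies $y\in A\setminus W$ insists on it, which gives (S2). For (S3), note that
$|W|\le9u/q$ and $27|U'|/(\frac34q)\le18u/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:rec} and~\ref{lem:exist}, a $7p$-balanced committee always
exists. Being balanced depends only on the rankings, so an ordinal rule can
return one. It is $(21,3)$-proportionally representative by
Lemma~\ref{lem:three}, and Theorem~\ref{thm:olow} gives the matching lower
bound. With Lemma~\ref{lem:poly} in place of Lemma~\ref{lem:exist}, we get a
$2592p$-balanced committee in polynomial time, and $3\cdot2592=7776$.
\end{proof}

\section{Representation from distances}\label{sec:card}

\subsection{Lower bound}
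A single metric on the tree of Section~\ref{sec:olow} defeats every committee.

\begin{theorem}\label{thm:clow}
For every $\alpha\ge1$, we have $\Gc(\alpha)\ge2$, even on tree metrics.
\end{theorem}
\begin{proof}
Choose the edge lengths so that a node of height $h\ge1$ has distance $b^h$
from each leaf below it. Given a committee, take $u$ from Lemma~\ref{lem:tree}
and let $h$ be its height. Then $\opt_{t_u}(S_u)\le b^ht_u|S_u|$.

Consider a winner that is not $u$-local for $v\in S_u$. If it lies in the
subtree of another child of~$u$, then its distance from $v$ is at least
$2b^h-b^{h-1}$. Otherwise it lies outside the subtree of~$u$, at distance at
least $b^{h+1}$. So the ratio is at least $(2-1/b)(1-4\alpha/b)$. Let
$b\to\infty$.
\end{proof}

\subsection{Arbitrary augmentation}
The sweep with $\key=d$ is the spatial form of expanding
approvals~\cite{ALMV,KP24}.

\begin{theorem}\label{thm:call}
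For every $\alpha>1$, the sweep with $\key=d$ returns an
$(\alpha,1+\frac{2\alpha}{\alpha-1})$-proportionally representative committee.
\end{theorem}
\begin{proof}
Take $S$, $y$, $T$, and $\rho$ as in the proof of Theorem~\ref{thm:oall}. Now
$K=\rho$, so Lemma~\ref{lem:sweep} gives $t$ winners within $2\rho$ of~$y$. The
rest of that proof applies with $2$ in place of~$4$.
\end{proof}

\subsection{Large augmentation}
In the bound just proved, a voter travels to~$y$, then to another voter, and
then to that voter's winner. To approach the factor~$2$, we make sure that
either the last leg is negligible or the detour is unnecessary.

\begin{theorem}\label{thm:card}
Let $0<\varepsilon\le1$ and
$M:=1+\lceil\log_{1+\varepsilon}(1/\varepsilon)\rceil$. For every
$\alpha>2(M+1)$, there is an $(\alpha,\gamma)$-proportionally representative
committee with
\[
\gamma=(2+\varepsilon)\Bigl(1+\frac{6(M+1)}{\alpha-2(M+1)}\Bigr).
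\]
For rational input, it can be computed in time polynomial in the input size
and $1/\varepsilon$. In particular,
$\Gc(\alpha)\le2+O(\sqrt{\log\alpha/\alpha})$ as $\alpha\to\infty$.
\end{theorem}

Let $q:=(M+1)p$. Choose $r_0>0$ below all positive voter--candidate distances,
and put $r_j:=(1+\varepsilon)^jr_0$. The rule runs in phases $j=0,1,\dots,J$,
where $r_J$ is at least every voter--candidate distance. Voters pay for winners
along the way. A voter is \emph{active} in phase~$j$ if her payments in the
phases up to $j-M$ total less than~$1$.

Phase~$j$ runs the greedy justified candidate rule of Brill and
Peters~\cite{BP} at radius~$r_j$. That is, for $\ell=k,k-1,\dots,1$, it does
the following.
\begin{quote}
While some unelected candidate is within distance $r_j$ of at least $\ell q$
active voters who each have fewer than $\ell$ winners within distance~$r_j$,
elect it and split a price of~$q$ equally among these voters.
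\end{quote}

\begin{lemma}\label{lem:seats}
The rule elects at most $k$ candidates.
\end{lemma}
\begin{proof}
Suppose that the last payment of a voter in phase~$j$ is made at level~$\ell$.
Just before it, she has fewer than $\ell$ winners within~$r_j$. So she makes at
most $\ell$ payments in this phase, each of at most $1/\ell$, and pays at
most~$1$ in the phase.

Now let $j$ be the last phase in which she pays. She is active in it, so she
pays less than $1$ up to phase $j-M$ and at most $M$ afterwards. The number of
elected candidates is therefore at most $(M+1)n/q=n/p\le k$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $y\notin R$, $t\le k$, and $r\ge0$. Fewer than $2tq$ voters $v$ satisfy
both $d(v,y)\le r$ and $\delta_t(v)>(2+\varepsilon)r$.
\end{lemma}
\begin{proof}
Let $T:=\{v\in V\mid d(v,y)\le r\}$. For $r>r_J$ there is nothing to prove.
Otherwise, let $j\ge0$ be minimal with $r\le r_j$. Level $t$ of phase~$j$ ends
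without electing~$y$. Hence fewer than $tq$ active voters of $T$ have
$\delta_t(v)>r_j$.

If $j=0$, then all voters are active, and $\delta_t(v)\le r_0$ means
$\delta_t(v)=0$, so we are done. Let $j\ge1$, so that
$r_j\le(1+\varepsilon)r$. If fewer than $tq$ voters of $T$ are inactive, then
we are done as well.

Otherwise, the voters of $T$ have paid at least $tq$ in the phases up to $j-M$.
They have thus paid for at least $t$ winners, each within distance
$r_{j-M}\le(1+\varepsilon)^{1-M}r\le\varepsilon r$ of some voter of~$T$. As $T$
has diameter at most~$2r$, every $v\in T$ has
$\delta_t(v)\le(2+\varepsilon)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
Let $|S|\ge t\alpha p$ and $y\notin R$. Put $\lambda:=2+\varepsilon$ and
$E:=2tq$, and note that $E<|S|$. Let $\rho$ be the $E$-th smallest distance
from $y$ to a voter of~$S$. By Lemma~\ref{lem:ball}, some voter within $\rho$
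of~$y$ has $t$ winners within $\lambda\rho$. Hence
$\delta_t(v)\le d(v,y)+(1+\lambda)\rho$ for all~$v$.

Since $\lambda\ge2$, we have $(1+\lambda)\rho\le(\lambda-1)r$ whenever
$r\ge3\rho$. For such~$r$, no voter has both $d(v,y)\le r$ and
$\delta_t(v)>\lambda r$. For $r<3\rho$, fewer than $E$ voters do. Therefore
\[
\sum_{v\in S}\delta_t(v)
=\lambda\int_0^\infty\bigl|\{v\in S\mid\delta_t(v)>\lambda r\}\bigr|\,dr
\le\lambda\bigl(d(S,y)+3\rho E\bigr)
\le\lambda\Bigl(1+\frac{3E}{|S|-E}\Bigr)d(S,y),
\]
where the last step is Observation~\ref{obs:markov}. As
$E/|S|\le2(M+1)/\alpha$, Observation~\ref{obs:single} yields the stated
value of~$\gamma$.

The number of phases is polynomial in the input size and $1/\varepsilon$, and
each phase takes polynomial time. Finally, the choice
$\varepsilon=\sqrt{\ln\alpha/\alpha}$ gives $M=O(\sqrt{\alpha\log\alpha})$ and
hence the asymptotic bound.
\end{proof}

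\section{Conclusion}
With a constant amount of resource augmentation, rankings guarantee
proportional representation within a factor of exactly~$3$. Knowing the
distances lowers this to~$2$ in the limit, and no further.

Several questions remain. The smallest $\alpha$ with $\Go(\alpha)=3$ is
unknown, and we do not expect the threshold~$21$ to be optimal. By
Lemma~\ref{lem:three}, any better bound for balanced committees lowers it. It
would also be useful to compute such committees efficiently with a constant
close to the existential one. With known distances, the rate at which
$\Gc(\alpha)$ approaches~$2$ is open.

\end{document}
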